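# The Area Law for Reaction–Diffusion Fronts under Arbitrary Stirring

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thin reaction front in a stirred fluid is expected to speed up in proportion to its area. We prove this law for the cubic reaction–diffusion–advection equation in two and three dimensions. The relative error is controlled by the Karlovitz number $K$, with no separate restriction on the stirring intensity or on the topology of the front. It is $O(\sqrt K)$ for general incompressible flows and $O(K)$ for single-scale flows, and the latter order is attained. The law holds up to times $e^{c/K}$, and for all times in channels narrower than $e^{c/K}$. In a uniform strain it fails after a time $e^{C/K}$.

## I. Introduction

A chemical front moves faster in a stirred medium than in one at rest. Damköhler [1] explained this, for large eddies, by assuming that each piece of the front keeps its laminar velocity $v_0$ while the flow increases the length from $L_0$ to $L_T$. The turbulent velocity $v_T$ then obeys
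$$S\equiv v_T/v_0=L_T/L_0 .$$
Martí, Sagués and Sancho [2] tested this Huygens propagation (HP) law for the reaction $\psi^2-\psi^3$, measuring the length of the curve $\psi=1/2$. Their simulations support it for time-dependent random, frozen random and periodic flows, except for intense periodic flows that create islands of reactants.

In the G-equation the law is built into the model [3,4]. For fronts of finite thickness, the evidence comes from simulations [2,5] and from formal expansions about a weakly curved sheet [6]. These expansions do not cover cusps or collisions, which sustained stirring keeps producing. Rigorous work locates the front in the sharp-interface limit [7], bounds the burning rate in terms of the flow or its effective diffusivity [8,9], or bounds the width of the front [10]. We know of no earlier theorem equating the burning rate with the actual area of a level set.

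Here we prove such a theorem for the equation of [2], with an error that does not grow with time. The main tools are a gradient bound of Modica type [11] and a differential Harnack inequality of Li–Yau type [12]. Inequalities of the second kind for reactions without flow appear in [13]. The one needed here must include the flow and be nearly an equality on a laminar front.

Section II describes the model and states the results. Section III contains the proofs and their application to the flows of [2].

## II. Stirred Front Model and Analytical Statements

The setting has four ingredients.

i) We measure time in chemical units, and length in units of $\sqrt{2D}=\delta_0/2$, where $D$ is the diffusivity and $\delta_0$ the laminar thickness. With $D_t=\partial_t+\mathbf v\cdot\nabla$,
$$D_t\psi=\tfrac12\Delta\psi+f(\psi),\qquad f(\psi)=\psi^2(1-\psi),\qquad \psi|_{t=0}=\psi_0(x)=\frac1{1+e^{x}} .\tag{1}$$
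The initial datum is the laminar front, whose velocity is $v_0=1/2$. The domain is a channel of dimension $d=2$ or $3$, with points $\mathbf r=(x,y)$. It is infinite in $x$ and $L_0$-periodic in $y$, and its cross section is $A_0=L_0^{d-1}$.

ii) The flow is incompressible. It and its spatial derivatives are continuous and bounded on bounded time intervals. Its Karlovitz number is any $K>0$ such that
$$|\nabla\mathbf v|+|\Delta\mathbf v|\le K\qquad\text{for all }\mathbf r\text{ and }t\ge0 .\tag{2}$$

iii) Let $E$ be the symmetric part of $\nabla\mathbf v$. The error parameter is any $\varepsilon\in[K,\sqrt K]$ for which some symmetric tensor field $\Sigma$, of class $C^2$ in $\mathbf r$ and $C^1$ in $t$, satisfies
$$|\Sigma|\le\varepsilon,\qquad |E-\Sigma|+|\Delta\mathbf v|+|\nabla\Sigma|+|(D_t-\tfrac12\Delta)\Sigma|\le\varepsilon^2 .\tag{3}$$
The choice $\Sigma=0$, $\varepsilon=\sqrt K$ is always allowed. If the strain varies only over lengths and times of order $1/K$ or more, then $\Sigma=E$ gives $\varepsilon=O(K)$. This is what we mean by a single-scale flow.

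iv) Let $L(s,t)$ be the length ($d=2$) or area ($d=3$) of the whole level set $\{\psi(\cdot,t)=s\}$. The volume of products, the relative velocity and the mean area are
$$M(T)=\int_0^T\!\!\int f(\psi),\qquad S=\frac{M(T)}{v_0A_0T},\qquad L_T=\frac1T\int_0^TL(s,t)\,dt .$$

**Theorem 1.** *There is an absolute constant $c_*>0$, and for each $s\in(0,1)$ there are constants $K_s,C_s>0$ depending only on $s$, with the following property. Let $K\le K_s$, and assume either*

*(a) $T\le e^{c_*/K}$, with $L_0$ arbitrary, or*

*(b) $L_0\le e^{c_*/K}$, with $T$ arbitrary.*

*Then at every point with $\psi=s$ and $t\le T$,*
$$D_t\psi\ge(1-C_s\varepsilon)\,v_0|\nabla\psi| .\tag{4}$$
*Moreover,*
$$\Big|M(T)-v_0\int_0^TL(s,t)\,dt\Big|\le C_s\big(\varepsilon M(T)+A_0\big),\tag{5}$$
*and consequently*
$$\Big|\frac{L_T/A_0}{S}-1\Big|\le C_s\Big(\varepsilon+\frac1T\Big).\tag{6}$$

For $d=2$ and $s=1/2$, Eq. (6) is the HP law of [2] with an error bound. Two planar examples show its limits.

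**Theorem 2.** *i) Let $\mathbf v=(\cos ky,0)$ and $L_0=2\pi/k$, so that $\varepsilon=K=2k$ is allowed. There is a fixed level $s$ such that, for all small $k$ and all sufficiently large $T$, the left side of (6) is at least $K$.*

*ii) Let $\mathbf v=(kx,-ky)$ with $k$ small, and measure $M$ and $L$ in the material strip $|y|<L_0e^{-kt}/2$. Then (4) and (5) hold under (a), with $\varepsilon=K=2k$. However, for an absolute constant $C$,*
$$M(T)\ge(k\log T-C)\,v_0\int_0^TL(s,t)\,dt .$$

## III. Proofs and Comments

Below, $c$ and $C$ are positive absolute constants that may change from line to line, and $K$ is sufficiently small.

### A. Differential identities

Put
$$w=\log\frac\psi{1-\psi},\qquad q=\psi(1-\psi),\qquad \ell=\log\frac1q,\qquad z=|\nabla w|^2,\qquad h=D_tw .$$
Then $\ell\ge\max(1,|w|)$, $\nabla\psi=q\nabla w$ and $D_t\psi=qh$. Equation (1) becomes $h=\frac12\Delta w+(\frac12-\psi)z+\psi$. The central quantity is
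$$H=h-\frac{1+z}4=\tfrac12\Delta w+(\psi-\tfrac14)(1-z),\tag{7}$$
which vanishes on the laminar front. Note that $H\ge0$ implies $D_t\psi\ge v_0|\nabla\psi|$. We shall bound $H$ from below pointwise, and then show by an exact balance that it is small on average.

Define
$$\mathcal A=D_t-\tfrac12\Delta-(1-2\psi)\nabla w\cdot\nabla .$$
We differentiate the equation for $w$, using
$$D_t\Delta w=\Delta h-\Delta\mathbf v\cdot\nabla w-2E:\nabla^2w,\qquad D_tz=2\nabla w\cdot\nabla h-2E(\nabla w,\nabla w),$$
where $\nabla^2w$ is the Hessian. This gives
$$\begin{aligned}
\mathcal Aw&=\psi-(\tfrac12-\psi)z,\\
\mathcal A\,\partial_iw&=q(1-z)\partial_iw-\partial_i\mathbf v\cdot\nabla w,\\
\mathcal Az&=2qz(1-z)-|\nabla^2w|^2-2E(\nabla w,\nabla w),\\
\mathcal Ah&=q(1-z)h-\tfrac12\Delta\mathbf v\cdot\nabla w-E:\nabla^2w-(1-2\psi)E(\nabla w,\nabla w).
\end{aligned}\tag{8}$$
With $G=-\log(1-\psi)$, the chain rule gives
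$$\begin{aligned}
\mathcal A\ell&=\psi^2-q+(\tfrac12-3q)z,\\
\mathcal AG&=\psi^2+\psi(\tfrac32\psi-1)z,\\
\mathcal Aq&=q[\psi(1-2\psi)-(1-5q)z]\le q^2(1+5z).
\end{aligned}\tag{9}$$
Set $X=z/2-h$ and $Y=\psi(1-z)$, so that $\Delta w=-2(X+Y)$. By (8),
$$\mathcal AH=\mathcal P-\tfrac12\Delta\mathbf v\cdot\nabla w-E:\nabla^2w+(2\psi-\tfrac12)E(\nabla w,\nabla w),\tag{10}$$
where $\mathcal P=\frac14|\nabla^2w|^2-(1-\psi)XY$.

Since $d\le3$, we have $|\nabla^2w|^2\ge\frac43(X+Y)^2$. If $XY\ge0$, use $XY\le(X+Y)^2/4$. If $XY<0$, use $X^2+Y^2=(X+Y)^2+2|XY|$. In both cases
$$\mathcal P\ge\tfrac1{16}|\nabla^2w|^2,\qquad \mathcal P\ge\tfrac1{12}(1-\psi)(X^2+Y^2).\tag{11}$$
We record three consequences:
$$\mathcal AH\ge\tfrac12\mathcal P-CK(1+z),\qquad \mathcal P\ge cq^2H^2,\qquad |1-z|\le C(|H|+\sqrt{\mathcal P}).\tag{12}$$
The first follows from (2) and (10). The second follows from $\psi H=-\psi X-Y/4$. For the third, use $|1-z|\le8|Y|$ when $\frac18\le\psi\le\frac12$, and (7) otherwise.

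On bounded time intervals, comparison with moving copies of $\psi_0$ shows that $w+x$ is bounded. Interior estimates for $\psi$ and $1-\psi$ then bound the spatial derivatives of $w$. These qualitative facts justify the integrations below and two forms of the maximum principle.

- If $F$ is bounded below, $F\ge0$ initially, and $\mathcal AF\ge0$ wherever $F<0$, then $F\ge0$.
- On the compact region $\{\ell\le W,\ t\le T\}$, suppose that $F>0$ at $t=0$ and at $\ell=W$, and that $\mathcal AF>0$ wherever $F=0$. Then $F>0$.

### B. Bounds valid at all times

**Lemma 1.** *Everywhere,*
$$z\le1+4K(2+\ell),\qquad h\ge\frac z4+cq-C\sqrt K-CKG .$$

*Proof.* Let $F=1+4K(2+\ell)-z$. Where $F<0$ we have $z>1+8K$, and so $\mathcal A\ell\ge(\frac12-4q)z$. Then (8) gives
$$\mathcal AF\ge4K(\tfrac12-4q)z+16Kqz-2Kz=0 .$$
This proves the first bound.

Next let $F=h-z/4-bq+\delta+aKG$, with $0<b\le1/8$ and $a,\delta>0$. Initially $F>0$. Where $F<0$ we have $X>z/4+\delta-b\psi$. Also $\psi=Y+\psi z\le|Y|+z$. Hence $\psi+z+\delta\le C(|X|+|Y|)$, and (11) gives
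$$\mathcal P\ge c(1-\psi)(\psi+z+\delta)^2 .$$
By (9), $\mathcal P/4$ absorbs $b\,\mathcal Aq$ if $b$ is a small constant. Thus
$$\mathcal AF\ge c(1-\psi)(z+\delta)^2-CK(1+z)+aK\,\mathcal AG .$$
For $\psi\ge3/4$ we have $\mathcal AG\ge c(1+z)$, so a large constant $a$ makes the right side nonnegative. For $\psi\le3/4$ we have $\mathcal AG\ge-z$, so it then suffices to take $\delta$ a large multiple of $\sqrt K$. ∎

In particular, on any fixed bounded range of $w$, and for small $K$, we have $|\nabla w|\le2$ and $h$ is bounded below by a positive constant. Every line parallel to the $x$ axis crosses the range $|w|\le2$. Therefore
$$M(T)\ge cA_0T .\tag{13}$$

### C. The cold side of the front

Traces of product carried ahead of the front could ignite by themselves. We now show that they stay exponentially small.

Let $\tau(\mathbf r,t)\in[0,\infty]$ be the further time that the fluid particle at $(\mathbf r,t)$ needs to reach $\psi\ge1/2$. A particle that reaches this set never leaves it, by Lemma 1. During a time $3/K$, particles separate by a factor at most $e^3$. On $|w|\le2$ we have $|\nabla w|\le2$ and $h\ge c$. It follows that $\min(\tau,3/K)$ is Lipschitz in $\mathbf r$, with an absolute constant $C_0\ge1$.

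Let $\bar\tau$ and $\chi$ be the convolutions of $\min(\tau,1/K)$ and of $\mathbf 1_{\{0<\tau<1/K\}}$ with a smooth probability kernel of radius $R$. Then
$$|\bar\tau-\min(\tau,1/K)|\le C_0R,\quad |\nabla\bar\tau|\le C_0,\quad |\Delta\bar\tau|\le C/R,\quad |D_t\bar\tau+\chi|\le C_0KR .$$
We fix $R$ large. For small $K$,
$$(D_t-\tfrac12\Delta)\bar\tau\le\tfrac14-\chi .\tag{14}$$
The function $\bar\tau$ is only Lipschitz in $t$, so (14) holds almost everywhere. Its consequences with continuous right sides hold everywhere for one-sided Dini derivatives, which suffices for the maximum principle.

Put $\kappa=1/(2C_0^2)$ and $\theta=e^{-\kappa/(4K)}$. Take $c_*\le\kappa/56$, so that $e^{7c_*/K}\le\theta^{-1/2}$.

**Lemma 2.** *Under (a) or (b), $\psi\le Ce^{-\kappa\bar\tau}+\theta$ for $t\le T$.*

*Proof.* By Lemma 1 there is a constant $C_1>C_0R$ such that $\psi\ge\kappa/4$ implies $\tau\le C_1$. Define
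$$B=2e^{\kappa(C_1+C_0R)},\qquad \Phi=Be^{-\kappa\bar\tau},\qquad g=\Phi-B\theta^4\ge0,\qquad j=\psi-g .$$
By (14), $(D_t-\frac12\Delta)\Phi\ge\kappa(\chi-\frac12)\Phi$.

Where $\tau\le C_1$ we have $g\ge1$. So at a point where $j>0$ we have $\psi<\kappa/4$, and $\tau>0$ on the surrounding ball of radius $R$. At such a point $f\le\psi^2=j^2+g(\psi+j)\le j^2+\kappa\Phi/2$. Hence
$$(D_t-\tfrac12\Delta)j\le j^2+\kappa(1-\chi)\Phi .$$
If $\chi<1$ there, the ball contains a point with $\tau\ge1/K$, and so $\Phi\le C\theta^4$. Outside $N_t=\{\tau(\cdot,t)\le2/K\}$ the function $g$ vanishes identically. Therefore, in the weak sense,
$$(D_t-\tfrac12\Delta)j_+\le j_+^2+C\theta^4\,\mathbf 1_{N_t}.$$
Initially $\bar\tau\le C_0(x_++R)$, so $\psi_0\le e^{-x_+}\le\Phi$. This gives
$$j_+(\cdot,0)\le\min(B\theta^4,e^{-x_+})\le C\theta^2e^{-x_+/2}.$$

Let $P_{t',t}$ be the propagator of $D_t-\frac12\Delta$. As long as $j\le\theta$ everywhere,
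$$j_+(\cdot,t)\le C\theta^2\Big[e^{\theta t}P_{0,t}\,e^{-x_+/2}+\int_0^te^{\theta(t-t')}P_{t',t}\mathbf 1_{N_{t'}}\,dt'\Big].\tag{15}$$
It is enough to show that the bracket is at most $C\theta^{-1/2}$ wherever $\psi<1/2$. Then $j\le C\theta^{3/2}<\theta/2$, and the lemma follows by continuity in time. In case (a) this is immediate from $t\le\theta^{-1/2}$.

In case (b) we may assume $L_0\ge1/K$, since the period can be replaced by a multiple. The flux through a cross section depends only on $t$, and we remove it by a time-dependent translation in $x$. Neither change affects Theorem 1. Now $|v_x|\le KL_0$, and Poincaré's inequality on each cross section gives, for any function $\varphi$,
$$\Big|\int v_x\varphi\,dy\Big|\le L_0^2\int|\nabla\varphi|\,dy .\tag{16}$$
Fix a point $(\mathbf r_1,t)$ with $\psi<1/2$ and first coordinate $x_1$.

i) *The sets $N_{t'}$ are far from $\mathbf r_1$.* We use an isoperimetric growth argument, as is done for the G-equation in [14].

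Suppose that $\psi\ge1/2$ at a time $t'\le t$, at a point with first coordinate $x_0$. Let $\mu=L_0^{-3}$, and let $m$ be the probability measure with density proportional to $e^{-\mu|x-x_0|}$. Let $\varphi$ be $(w+2)/4$ truncated to $[0,1]$, and put $F=\int\varphi\,dm$.

Lemma 1 gives $D_t\varphi\ge c[\,|\nabla\varphi|+\varphi(1-\varphi)]$. By (16), advection changes $\dot F$ by at most $\mu L_0^2\int|\nabla\varphi|\,dm$, which is absorbed. The $L^1$ Poincaré inequalities for the exponential density and the circle give
$$\int|\varphi-F|\,dm\le C\mu^{-1}\int|\nabla\varphi|\,dm .$$
Since $F(1-F)=\int[\varphi(1-\varphi)+(\varphi-F)^2]\,dm$, we obtain $\dot F\ge c\mu F(1-F)$.

The gradient bound gives $F(t')\ge c\mu/A_0$ and $1-F(t)\ge c\mu e^{-\mu|x_1-x_0|}/A_0$. Integrating the logistic inequality yields
$$|x_1-x_0|\ge c(t-t')-L_0^4 .$$
A particle in $N_{t'}$ reaches $\psi\ge1/2$ within a time $2/K$, while moving at most $2L_0$ in $x$. Hence
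$$N_{t'}\subset\{|x-x_1|\ge c(t-t')-2L_0^4\}.\tag{17}$$
Also $\psi_0\ge1/2$ for all $x\le0$. So $x_1\ge ct-L_0^4$ whenever the right side is positive.

ii) *A passive scalar rarely travels that far.* We use the weighted energy method of Davies [15].

Let $\lambda=L_0^{-5}$, let $u$ solve $D_tu=\frac12\Delta u$, and put $\varphi=e^{\pm\lambda(x-x_1)}u$. By (16),
$$\frac d{dt}\int\varphi^2=\int\big(-|\nabla\varphi|^2+\lambda^2\varphi^2\pm2\lambda v_x\varphi^2\big)\le\frac{5\lambda}{L_0}\int\varphi^2 .$$
Take as data at time $t'$ the indicator of $\{\pm(x-x_1)\le-\rho\}$. For $t-t'\ge1$ we have $|\nabla u|\le C$, by the usual Bernstein estimate for a Lipschitz drift. Thus $u(\mathbf r_1,t)^5\le C\int\varphi^2$, and
$$P_{t',t}\mathbf 1_{\{|x-x_1|\ge\rho\}}(\mathbf r_1)\le CL_0^2\exp\big[-\tfrac25\lambda\rho+\lambda(t-t')/L_0\big].$$

Combining this with (17) and $\lambda L_0^4\le1$ gives
$$P_{t',t}\mathbf 1_{N_{t'}}(\mathbf r_1)\le CL_0^2e^{-c\lambda(t-t')}.$$
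Taking $\rho=x_1/2$ similarly gives $P_{0,t}e^{-x_+/2}(\mathbf r_1)\le CL_0^2e^{-c\lambda t}$. Both bounds are trivial for elapsed times $O(1/\lambda)$. Since $\theta\ll\lambda$, the bracket in (15) is at most $CL_0^7\le C\theta^{-1/2}$. ∎

### D. Local Huygens law

**Lemma 3.** *Under (a) or (b), for $t\le T$,*
$$H\ge-C\sqrt K-CK\ell,\qquad H\ge-C\varepsilon q^{-1/4}.\tag{18}$$

*Proof.* i) *A weight.* Consider the region $\ell\le W=\kappa/(8K)$. There $z\le2$ and $\psi\ge2\theta$, so Lemma 2 gives $\kappa\bar\tau\le\ell+C$. For a suitable constant $C_2$, the function
$$\Lambda=\ell-\tfrac12\kappa\bar\tau+C_2$$
satisfies $\ell/2\le\Lambda\le\ell+C$ and $|\nabla\Lambda|\le C$.

The bound on $\bar\tau$ also shows that $\tau<1/K$ on the ball of radius $R$. When $\psi$ is below a small constant, the gradient bound gives $\tau>0$ on that ball, so $\chi=1$. From (9), (14) and $\frac12\kappa C_0\sqrt z\le z/2+\kappa/16$,
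$$\mathcal A\Lambda\ge\psi^2-7q+\tfrac12\kappa(\chi-\tfrac12).$$
This is bounded below by a positive constant both near $\psi=0$ and near $\psi=1$. Put $\omega=e^{\gamma\Lambda}$, with a small constant $\gamma\le1/4$. Then
$$\mathcal A\Lambda\ge c-Cq^2,\qquad \mathcal A\omega\ge c_1\omega-C_3q^2,\qquad c\ell^2\le\omega\le Cq^{-1/4}.\tag{19}$$

ii) *The first bound.* Let $F=H+a_1K\Lambda+a_2\sqrt K$, which is positive initially. On $\ell=W$ we have $H\ge-C$ by Lemma 1, and $K\Lambda\ge\kappa/16$. So $F>0$ there for large $a_1$. Where $F=0$, Eqs. (12) and (19) give
$$\mathcal AF\ge K\big[ca_2^2q^2-C+a_1(c-Cq^2)\big].$$
This is positive if we choose first $a_1$ and then $a_2$ large. The first bound follows for $\ell\le W$. For $\ell>W$ it follows from Lemma 1.

iii) *The second bound.* We work on $\ell\le K^{-1/4}$, where $\varepsilon\ell\le K^{1/4}$. The last term of (10) is of first order in the strain, and we cancel it with a corrector.

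Let $\sigma=\Sigma(\nabla w,\nabla w)$ and $w_i=\partial_iw$. Then
$$\mathcal A\sigma=(\mathcal A\Sigma_{ij})w_iw_j+2\Sigma_{ij}w_j\,\mathcal Aw_i-\Sigma_{ij}\nabla w_i\cdot\nabla w_j-2w_j\nabla\Sigma_{ij}\cdot\nabla w_i .$$
We also have $\mathcal A(w\sigma)=\sigma\mathcal Aw+w\mathcal A\sigma-\nabla w\cdot\nabla\sigma$ and $\mathcal Aw=2\psi-\frac12+(\frac12-\psi)(1-z)$. By (3) and (8),
$$\big|\mathcal A(w\sigma)-(2\psi-\tfrac12)\sigma\big|\le C\varepsilon\ell\,\big(\varepsilon+|1-z|+|\nabla^2w|+|\nabla^2w|^2\big).$$
Put $\tilde H=H-w\sigma$, and note that $|w\sigma|\le2\varepsilon\ell$. Equations (10)–(12) and Young's inequality give
$$\mathcal A\tilde H\ge cq^2\tilde H^2-C\varepsilon\ell|\tilde H|-C\varepsilon^2\ell^2 .\tag{20}$$

Fix $a_0$ with $a_0\omega\ge\ell$. For a large constant $a$, set
$$n(t)=a^{3/2}\varepsilon^2+a_0\varepsilon e^{-c_1t/2},\qquad U=a\varepsilon+n\omega-\frac{2C_3}{c_1}a_0\varepsilon e^{-c_1t/2}.$$
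Then $a\varepsilon/2+n\omega\le U\le a\varepsilon+n\omega$, and (19) gives
$$\mathcal AU\ge\tfrac12c_1n\omega-C_3a^{3/2}\varepsilon^2q^2 .$$

Initially $|\tilde H|\le\varepsilon\ell<U$. On $\ell=K^{-1/4}$ we have $\tilde H\ge-C$, while $U\ge K^2e^{\gamma\ell/2}$ is large. Where $\tilde H+U=0$, Eq. (20) gives
$$\mathcal A(\tilde H+U)\ge(ca^2-C_3a^{3/2})\varepsilon^2q^2+(\tfrac12c_1-C\varepsilon\ell)\,n\omega-C(a+1)\varepsilon^2\omega .$$
Since $n\ge a^{3/2}\varepsilon^2$, this is positive for large $a$. Therefore
$$H\ge w\sigma-C\varepsilon-C(\varepsilon^2+\varepsilon e^{-ct})q^{-1/4}\qquad(\ell\le K^{-1/4}).\tag{21}$$
This implies the second bound on this region. Outside it, $\varepsilon q^{-1/4}\ge Ke^{\ell/4}\ge\ell$, and Lemma 1 suffices. ∎

Near the level $s$, Lemma 3 gives $h\ge(1-C_s\varepsilon)(1+z)/4\ge(1-C_s\varepsilon)|\nabla w|/2$. This proves (4).

### E. Area law

Let $J=\sup_{t\le T}\int q$. If $\Gamma$ is Lipschitz with $\Gamma(0)=0$, then $|\Gamma(\psi)-\Gamma(1)\psi|\le C\,\mathrm{Lip}(\Gamma)\,q$. By incompressibility,
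$$\Big|\int_0^T\!\!\int\Gamma'(\psi)D_t\psi-\Gamma(1)M\Big|\le C\,\mathrm{Lip}(\Gamma)\,J .\tag{22}$$

Put $\beta(\psi)=\psi(1-\psi)^3$. Multiply (1) by $(1-\psi)^2$ and integrate by parts over $\{\psi<s\}$. For almost every $s$,
$$\int_{\psi<s}(1-\psi)^2D_t\psi=\frac{\beta(s)}2\int_{\psi=s}|\nabla w|+\int_{\psi<s}\psi\beta\,(1+z).$$
Since $\beta'=(1-\psi)^2(1-4\psi)$, this is the exact balance
$$\frac{\beta(s)}2\int_{\psi=s}|\nabla w|=\int_{\psi<s}\beta'(\psi)D_t\psi+4\int_{\psi<s}\psi\beta H .\tag{23}$$
The same computation over the whole channel gives
$$\frac d{dt}\int\beta=-4\int\psi\beta H .$$
Also, by the gradient bound,
$$\frac d{dt}\int q=\int q\,[\,qz+\psi(1-2\psi)]\le-\tfrac12\int q+C\int\beta .$$
Initially $\int q=A_0$ and $\int\beta=A_0/3$. Writing $H_-=\max(-H,0)$, we deduce
$$J+\int_0^T\!\!\int\psi\beta|H|\le CA_0+C\int_0^T\!\!\int\psi\beta H_- .\tag{24}$$

By the first bound in (18), there is a constant $c'>0$ such that $h\ge1/8$ for $\theta_*\le\psi\le1/2$, where $\theta_*=e^{-c'/K}$. We decrease $c_*$ so that $c_*\le c'/2$, and split the last integral in (24) into three parts.

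i) For $\psi\ge1/2$, Eq. (18) gives $\psi\beta H_-\le C\varepsilon f$. The contribution is at most $C\varepsilon M$.

ii) For $\theta_*\le\psi\le1/2$, we have $\psi\beta H_-\le C\varepsilon q\le C\varepsilon D_t\psi$. By (22), the contribution is at most $C\varepsilon(M+J)$.

iii) For $\psi<\theta_*$, Lemma 1 gives $\psi\beta H_-\le Cf$. In case (a),
$$\int_0^T\!\!\int_{\psi<\theta_*}f\le\theta_*TJ\le\varepsilon J .$$
In case (b) we use the frame of Lemma 2, where comparison gives $\psi\le\psi_0(x-(KL_0+\frac12)t)$. Since $\min(\psi,\theta_*)$ is concave in $\psi$, diffusion can only increase its integral. Hence, using (13),
$$\int_0^T\!\!\int_{\psi<\theta_*}f\le\int\big[\min(\psi,\theta_*)\big]_{t=0}^{t=T}\le\theta_*(KL_0+\tfrac12)A_0T\le\varepsilon M .$$

Absorbing $C\varepsilon J$ into the left side of (24), we obtain
$$J+\int_0^T\!\!\int\psi\beta|H|\le C(\varepsilon M+A_0).\tag{25}$$

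Now integrate (23) in time and apply (22) with $\Gamma(\psi)=\beta(\min(\psi,s))$. On the level set, $|\nabla w|\le1+C_sK$. Thus, for almost every $s$,
$$(1+C_sK)\,v_0\int_0^TL(s,t)\,dt\ge M-C_s(\varepsilon M+A_0).$$
For the reverse inequality, let $\Gamma$ rise linearly from 0 to 1 on $[s,s+\eta]$. Then $|\Gamma(\psi)-\psi|\le C_sq$ uniformly for small $\eta$. Equation (4) and the coarea formula give
$$(1-C_s\varepsilon)\frac{v_0}\eta\int_s^{s+\eta}\!\!\int_0^TL(s',t)\,dt\,ds'\le M+C_sJ .$$

The constants are locally uniform in $s$. Since $D_t\psi>0$, the space-time level sets near $s$ form a continuous family of $C^1$ hypersurfaces. The quantity $\int_0^TL(s,t)\,dt$ is the integral of $|\nabla\psi|/|\nabla_{\mathbf r,t}\psi|$ over them, so it is continuous in $s$. Both inequalities therefore pass to every level. With (25) they give (5), and (13) then gives (6). Theorem 1 is proved. ∎

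### F. Limits of the law

*Proof of Theorem 2 i).* Condition (b) holds, and we take $\Sigma=E$. Fix $s<1/2$ and put $w_s=\log[s/(1-s)]<0$. We take $k$ small depending on $s$. The constants $c,C$ remain independent of $s$.

The maximum principle for the differentiated equation gives $\psi_x<0$ and $\psi_t\le\frac32|\psi_x|$. By symmetry, $\psi_y=0$ at $ky=0$ and $ky=\pi$. The same principle on each half period then shows that $\psi_y$ has the sign of $-\sin ky$.

It follows that $h\le\frac52|w_x|$. So $|w_x|\ge1/20$ for $s\le\psi\le1/2$. The level set $\psi=s$ is therefore a graph $x=\xi(y,t)$ with $|\xi_y|\le C$, and on it
$$\sigma=-k\,|\xi_y\sin ky|\,w_x^2 .$$

The area swept by this graph is $M_s=\int_0^T\!\int_{\psi=s}h/|\nabla w|$, and $|M_s-M|\le C_sJ$. By (4), $\xi_t(0,t)\ge5/4$, so $M_s\ge\frac54L_0T-CL_0^2$. Equations (5) and (25) then give $L_T\ge2L_0$ for large $T$.

Because the slope is bounded, $|\xi_y|\ge1$ on a fixed positive fraction of the points $(y,t)$. The mean of $|\xi_y\sin ky|$ is thus at least $c$. For large $t$, Eq. (21) gives $h\ge|\nabla w|/2+w_s\sigma-C\varepsilon$ on the level set. Hence, for large $T$,
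$$M_s-v_0TL_T\ge(c|w_s|-C)\,kL_0T .$$
Finally, $M_s-M_{1/2}$ is bounded in $T$, while $|M_{1/2}-M|\le C(kM+L_0)$ and $M\le\frac32L_0T$. Choosing $|w_s|$ large gives $M-v_0TL_T\ge2kM$. ∎

*Proof of Theorem 2 ii).* The solution depends only on $t$ and $\xi=xe^{-kt}$, and it decreases strictly in $\xi$. It satisfies
$$\psi_t=\tfrac12e^{-2kt}\psi_{\xi\xi}+f(\psi).$$
On bounded time intervals, $w+\xi$ and its spatial derivatives are bounded. The maximum principle allows a linear drift, and nothing crosses the sides of the material strip. So the proof of (4) and (5) in case (a), which does not use (13), applies with $\Sigma=E$. Here $v_0\int_0^\infty L\,dt=L_0/(2k)$.

Suppose that $\psi(\xi_0,t)\le1/2$ for all $t\le T$, where $\xi_0\ge0$. Put
$$u(t)=\tfrac12\int_0^\pi\psi(\xi_0+\zeta,t)\sin\zeta\,d\zeta .$$
Integration by parts and Jensen's inequality give $\dot u\ge-\frac12e^{-2kt}u+\frac12u^2$, with $u(0)\ge ce^{-\xi_0}$. Since $u$ stays bounded, $T\le Ce^{\xi_0+1/(4k)}$.

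So at some time $t\le T$ we have $\psi>1/2$ on $0\le\xi\le\log T-C/k$. Let $\varphi\le\psi$ be the solution without reaction. Its total diffusive variance is at most $1/(2k)$, so $\int_0^\infty\varphi\,d\xi\le C/\sqrt k$. Then
$$M(T)\ge M(t)=L_0\int(\psi-\varphi)\,d\xi\ge L_0\big(\tfrac12\log T-C/k\big),$$
which is the claim. ∎

### G. The three stirring mechanisms

Consider the flows of [2] on a periodic box of side $L_0$, repeated along the channel. Let $u_0$ be the intensity, $t_0$ the correlation time and $l_0\in[\delta_0,L_0]$ the correlation length. Put
$$Q=u_0/v_0,\qquad \mathrm{Ka}=Q\,\delta_0/l_0,\qquad N=2+L_0/l_0+T/t_0,$$
omitting $T/t_0$ for frozen flows.

For the Gaussian flows, the standard entropy and concentration bounds [16] give $|\nabla^n\mathbf v|\le Cu_0l_0^{-n}\sqrt{\log N}$ for $n\le3$ and $t\le T$, with probability at least $1-1/N$. We freeze the flow after time $T$, which does not affect the solution up to $T$. Theorem 1 then applies, under its smallness condition and (a) or (b), with the following values.

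i) For periodic eddies with $Q\ge1$, both $K$ and $\varepsilon$ are $O(\mathrm{Ka})$.

ii) For the frozen random flow with $Q\ge1$, both are $O(\mathrm{Ka}\sqrt{\log N})$.

iii) For the time-dependent random flow, with any $Q$ and $t_0$, we have $K=O(\mathrm{Ka}\sqrt{\log N})$ and $\varepsilon=\sqrt K$.

The proof never uses the topology of the front. At small $K$, overhangs and islands of reactants therefore cannot spoil the time-averaged law beyond the error in (6).

To conclude, the HP law holds for arbitrary incompressible stirring of small Karlovitz number, over exponentially long times, and for all times unless the channel is exponentially wide. The constants have not been evaluated, so we do not claim that the simulations of [2] lie within the range of the theorem. We have not shown that the order $\sqrt K$ is optimal for general flows, or that the order $K$ is attained at the particular level $1/2$. Other reaction terms and the distributed reaction zone regime are not covered.
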